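# Automatic invertibility for the Yang–Baxter equation: weaker hypotheses, a converse, and linear solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jedlička and Pilitowska proved that every non-degenerate set-theoretic solution of the Yang–Baxter equation is bijective. We strengthen this theorem in three ways. First, we split it into an injective and a surjective half, and prove a converse for sets of any cardinality: an injective map $r$ that solves the equation and has surjective translations is non-degenerate. Second, we extend it to linear solutions. In particular, every matrix solution with invertible partial transpose is invertible. Third, we show that quiver-theoretic solutions can be turned into set-theoretic ones with the same injectivity and surjectivity properties. This decides, for 63 of the 64 combinations of these properties, whether the combination occurs.

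## 1. Introduction

A *solution* is a non-empty set $X$ with a map $r(x,y)=(\sigma_x y,\tau_y x)$ on $X^2$ satisfying $r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}$. Consider six properties:

- **Li**, **Ls**: every $\sigma_x$ is injective, respectively surjective;
- **Ri**, **Rs**: every $\tau_y$ is injective, respectively surjective;
- **Bi**, **Bs**: the map $r$ is injective, respectively surjective.

The *profile* of a solution is the set of these properties that it has. A solution is *left non-degenerate* if Li and Ls hold. Its *diagonal map* is then $Ux=\sigma_x^{-1}x$. It is *non-degenerate* if Ri and Rs hold as well.

### Previous results

Cedó, Jespers and Verwimp asked whether non-degenerate solutions are bijective, and proved this for irretractable ones [3, Question 4.3, Theorem 4.5]. A *finite* left non-degenerate solution is bijective if and only if it is non-degenerate, by Castelli–Catino–Stefanelli [2] and Colazzo–Jespers–Van Antwerpen–Verwimp [4]. An example of Rump [11] shows that this equivalence fails for infinite sets. The best general result that I know is the following.

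**Theorem (Jedlička–Pilitowska [7]).** In a non-degenerate solution, $U$ and $r$ are bijective.

The linear analogue of non-degeneracy is skew-invertibility. Let $k$ be a commutative ring, $W=k^n$ and $E=\operatorname{End}W$. Define the partial transpose on $E\otimes E$ by $(\alpha\otimes\beta)^t=\alpha\otimes\beta^{T}$. An element $F\in E\otimes E$ is *skew-invertible* if $F^t$ is invertible. The theory of $R$-matrices imposes invertibility and skew-invertibility as separate hypotheses [6, Definition 8], [9, §4.2], [10].

### New results

**Theorem A.** Let $(X,r)$ be a solution of any cardinality.

(a) If it is left non-degenerate and all $\tau_y$ are injective, then $U$ and $r$ are injective.

(b) If it is left non-degenerate and all $\tau_y$ are surjective, then $U$ and $r$ are surjective.

(c) If all $\sigma_x$ and $\tau_y$ are surjective and $r$ is injective, then the solution is non-degenerate and $r$ is bijective.

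Parts (a) and (b) together contain the theorem of [7]. Their proofs refine the diagonal arguments of [4, Lemmas 3.2, 3.3] and [7]. Part (c) needs a different argument, since no diagonal map is available at the outset. It shows that *for solutions with surjective translations, non-degeneracy, injectivity of $r$ and bijectivity of $r$ are equivalent.*

**Theorem B.** Let $(X,r)$ be a non-degenerate solution of any cardinality. For $x,y\in X$ let $R_{x,y}\in E\otimes E$ be skew-invertible. Put $V=\bigoplus_{x\in X}W_x$, where each $W_x$ is a copy of $W$. Define $c\in\operatorname{End}(V\otimes V)$ by the blocks
$$\mathrm{flip}\circ R_{x,y}\colon W_x\otimes W_y\to W_{\sigma_xy}\otimes W_{\tau_yx}.$$
If $c_{12}c_{23}c_{12}=c_{23}c_{12}c_{23}$, then $c$ is invertible, and every $R_{x,y}^{-1}$ is skew-invertible.

For $n=1$ and $R_{x,y}=1$ this is the bijectivity theorem of [7]. When $X$ is a point, it concerns arbitrary matrix solutions of the quantum Yang–Baxter equation.

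**Corollary.** Let $R\in E\otimes E$ satisfy $R^{12}R^{13}R^{23}=R^{23}R^{13}R^{12}$. If $R^t$ is invertible, then $R$ is invertible. If $k=\mathbb C$ and $R^t$ is unitary, then $R$ is unitary.

The proof uses the matrix form of Drinfeld's element $u$. For $R$ already known to be invertible, this element and its connection with the skew-invertibility of $R^{-1}$ are classical [6, 8, 9, 10]. What is new, to my knowledge, is that invertibility itself is automatic.

**Theorem C.** Every quiver-theoretic solution with at least one arrow has the same profile as some set-theoretic solution. The latter can be chosen countable if the quiver is countable.

Hence the implications of Theorem A among the six properties also hold for quivers. In particular, every non-degenerate quiver-theoretic solution is bijective. In the other direction, Theorem C produces counterexamples.

**Theorem D.** Of the 64 conceivable profiles, 15 are excluded by Theorem A and its left–right mirror image, and 48 occur for countable solutions. In particular, there is a solution in which all $\sigma_x$ and $\tau_y$ are injective and $r$ is surjective, but $r$ is not injective.

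For comparison, the theorem of [7] excludes three profiles. The one profile left undecided is $\{\mathrm{Ls},\mathrm{Rs}\}$: I do not know whether Li can be omitted from the assertion about $r$ in Theorem A(b).

## 2. Proof of Theorem A

Whenever $r(x,y)=(u,v)$, the braid relation gives, for all $z\in X$,
$$\sigma_x\sigma_y=\sigma_u\sigma_v,\tag{1}$$
$$\tau_y\tau_x=\tau_v\tau_u,\tag{2}$$
$$r(\tau_{\sigma_yz}\,x,\ \tau_zy)=(\tau_{\sigma_vz}\,u,\ \tau_zv).\tag{3}$$
The *mirror* of a solution is the solution $\mathrm{flip}\circ r\circ\mathrm{flip}$. Passing to it interchanges $\sigma$ and $\tau$.

**Lemma 1.**

(i) Assume Ls. If $r(t,w)=(x,w)$, then $\sigma_x=\sigma_t$ and $\sigma_xw=x$.

(ii) Assume Rs. If $r(x,w)=(x,w')$, then $\tau_{w'}=\tau_w$ and $\tau_{w'}x=w'$.

(iii) Assume Ls and Rs. For every $w$ there is $x$ with $\sigma_xw=x$. For every $x$ there is $w'$ with $\tau_{w'}x=w'$.

*Proof.* In (i), equation (1) gives $\sigma_t\sigma_w=\sigma_x\sigma_w$. Cancel the surjection $\sigma_w$. Part (ii) is the mirror image of (i). For (iii), given $w$, choose $t$ with $\tau_wt=w$ and apply (i). Given $x$, choose $w$ with $\sigma_xw=x$ and apply (ii). ∎

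**Lemma 2.** In a left non-degenerate solution, let $w=Ux$ and $w'=\tau_wx$. Then $\sigma_{w'}=\sigma_w$, and for all $y,z$,
$$U(\tau_{\sigma_wz}\,x)=\tau_zw,\tag{4}$$
$$U(\sigma_xy)=\sigma_{\tau_yx}(Uy).\tag{5}$$

*Proof.* We have $r(x,w)=(x,w')$. So (1) gives $\sigma_x\sigma_w=\sigma_x\sigma_{w'}$, whence $\sigma_w=\sigma_{w'}$. With $a=\sigma_wz$, the first coordinate of (3) now reads $\sigma_{\tau_ax}(\tau_zw)=\tau_ax$. This is (4). If $r(x,y)=(u,v)$, then $\sigma_u\sigma_v(Uy)=\sigma_x\sigma_y(Uy)=u$. This is (5). ∎

### Part (a)

Let $w=Ux$ and $w'=\tau_wx$. Taking $z=Uw$ in (4) gives $Uw'=\tau_{Uw}w$. Therefore
$$\tau_wx=w'=\sigma_{w'}(Uw')=\sigma_w(\tau_{Uw}w).$$
Since $\tau_w$ is injective, $w$ determines $x$. Thus $U$ is injective.

If $r(x,y)=(u,v)$, then $Uy=\sigma_v^{-1}(Uu)$ by (5). So $(u,v)$ determines $y$, and then $\tau_yx=v$ determines $x$. ∎

### Part (b)

The map $U$ is surjective by Lemma 1(iii). Given $p,q$, choose $v$ with $Uv=q$ and $x$ with $\tau_px=v$. Put $w=Ux$ and $z=\sigma_w^{-1}p$. By (4), $\tau_zw=U(\tau_px)=q$. Hence $r(w,z)=(p,q)$. ∎

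### Part (c)

Assume Ls, Rs and Bi. These hypotheses are invariant under mirroring. Call $a$ a *successor* of $t$ if $\tau_at=a$. Every element has a successor by Lemma 1(iii). The main point is to show that it is unique.

**Step 1.** *If $r(t,w)=(x,w)$ and $w'=\tau_wx$, then $r(x,w)=(x,w')$ and $\sigma_{w'}=\sigma_w$.*

The first assertion is Lemma 1(i). Fix $z$ and put $a=\sigma_wz$, $a'=\sigma_{w'}z$ and $b=\tau_zw$.

Equation (3) for the pair $(t,w)$ reads $r(\tau_at,b)=(\tau_ax,b)$. By Lemma 1(i), $\sigma_{\tau_ax}b=\tau_ax$. Equation (3) for the pair $(x,w)$ gives $\sigma_{\tau_ax}b=\tau_{a'}x$. Hence $\tau_ax=\tau_{a'}x$.

Also $\sigma_xa=\sigma_xa'$ by (1). Thus $r(x,a)=r(x,a')$, and Bi gives $a=a'$.

**Step 2.** *In the situation of Step 1, $w'$ is the only successor of $x$.*

Let $\tau_ax=a$. Choose $z$ with $\sigma_wz=a$. Then also $\sigma_{w'}z=a$, and (3) for the pair $(x,w)$ reads
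$$r(a,\tau_zw)=(a,\tau_zw').$$
The right side equals $r(w',z)$. By Bi, $a=w'$.

**Step 3.** *Every $t\in X$ has exactly one successor.*

Choose $w_0$ with $\sigma_tw_0=t$. Put $w=\tau_{w_0}t$, $x=\sigma_tw$ and $w'=\tau_wx$. By Lemma 1(ii),
$$r(t,w_0)=(t,w),\qquad r(t,w)=(x,w).$$
The mirror image of Step 1, applied to the first equality, gives $\tau_x=\tau_t$. Lemma 1(i), applied to the second, gives $\sigma_x=\sigma_t$.

Let $a$ be a successor of $t$. Put $p=\sigma_ta=\sigma_xa$ and $e=\tau_ax$. Then $r(t,a)=(p,a)$ and $r(x,a)=(p,e)$. By (2),
$$\tau_a\tau_p=\tau_a\tau_t=\tau_a\tau_x=\tau_e\tau_p.$$
Since $\tau_p$ is surjective, $\tau_e=\tau_a$. Hence $\tau_ex=e$, and Step 2 gives $e=w'$. So $a=\tau_at=\tau_{w'}t$, and the last expression does not depend on $a$.

**Step 4.** *The map $r$ is surjective.*

Given $p,q$, choose in turn $t,t_0,x,y$ with
$$\tau_qt=q,\qquad \tau_pt_0=t,\qquad \tau_xt_0=x,\qquad \sigma_xy=p.$$
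Write $r(x,y)=(p,q')$. By (2),
$$\tau_{q'}t=\tau_{q'}\tau_pt_0=\tau_y\tau_xt_0=q'.$$
Both $q$ and $q'$ are successors of $t$, so $q'=q$.

**Step 5.** *The solution is non-degenerate.*

Fix $v,a$. Choose $u$ with $\tau_au=a$, and use Step 4 to choose $x,y$ with $r(x,y)=(u,v)$. If $\sigma_vz=a$, then (3) gives
$$r(\tau_{\sigma_yz}\,x,\ \tau_zy)=(a,\tau_zv)=r(v,z).$$
By Bi, $\tau_zy=z$. So $z$ is the unique successor of $y$, and $y$ was chosen independently of $z$. Thus $\sigma_v$ is injective. By mirroring, every $\tau_v$ is injective too. ∎

## 3. Proof of Theorem B

Write $F=F_1\otimes F_2$ for $F\in E\otimes E$, with summation understood. If $F$ is skew-invertible, put $\bar F=((F^t)^{-1})^t$. Then
$$F_1\bar F_1\otimes\bar F_2F_2=1\otimes1=\bar F_1F_1\otimes F_2\bar F_2.\tag{6}$$
Define $D(F)=\bar F_2\bar F_1\in E$. Applying $\alpha\otimes\beta\mapsto\beta\alpha$ to the second equality in (6) gives
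$$F_2\,D(F)\,F_1=1.\tag{7}$$

The next lemma uses no ordinary inverses.

**Lemma 3.** Let $A,B,M,N,P\in E\otimes E$ be skew-invertible, with $A^{12}M^{13}N^{23}=M^{23}P^{13}B^{12}$. Then
$$N\,(D(B)\otimes1)\,\bar P=D(A)\otimes1.$$

*Proof.* The hypothesis reads
$$A_1M_1\otimes A_2N_1\otimes M_2N_2=P_1B_1\otimes M_1B_2\otimes M_2P_2.$$
Apply $\alpha\otimes\beta\otimes\gamma\mapsto\bar P_1\alpha\bar M_1\otimes\beta\otimes\bar M_2\gamma\bar P_2$. By (6), $M$ cancels on the left side and $P$ on the right:
$$\bar P_1A_1\otimes A_2N_1\otimes N_2\bar P_2=B_1\bar M_1\otimes M_1B_2\otimes\bar M_2M_2.$$
Apply $\alpha\otimes\beta\otimes\gamma\mapsto\bar B_1\alpha\bar A_1\otimes\bar A_2\beta\bar B_2\otimes\gamma$. Now $A$ cancels on the left and $B$ on the right:
$$\bar B_1\bar P_1\otimes N_1\bar B_2\otimes N_2\bar P_2=\bar M_1\bar A_1\otimes\bar A_2M_1\otimes\bar M_2M_2.$$
Finally apply $\alpha\otimes\beta\otimes\gamma\mapsto\beta\alpha\otimes\gamma$ and use (6) once more:
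$$N_1D(B)\bar P_1\otimes N_2\bar P_2=\bar A_2M_1\bar M_1\bar A_1\otimes\bar M_2M_2=D(A)\otimes1.\qquad∎$$

*Proof of Theorem B.* By Theorem A, $U$ and $r$ are bijective. If $r(x,y)=(u,v)$ and $r(y,z)=(a,b)$, the braid relation for $c$ on $W_x\otimes W_y\otimes W_z$ is
$$R_{\tau_ax,\,b}^{12}\,R_{x,a}^{13}\,R_{y,z}^{23}=R_{u,\,\sigma_vz}^{23}\,R_{v,z}^{13}\,R_{x,y}^{12}.\tag{8}$$
For $y\in X$ put
$$y^*=\tau_y(U^{-1}y),\qquad D_y=D(R_{U^{-1}y,\,y}).$$
Take $x=U^{-1}y$ in (8). Then $u=x$ and $v=y^*$. By Lemma 2, $\sigma_vz=a$ and $U(\tau_ax)=b$. So Lemma 3 applies and gives
$$R_{y,z}\,(D_y\otimes1)\,\bar R_{y^*,z}=D_{\tau_zy}\otimes1\qquad\text{for all }y,z\in X.\tag{9}$$

We claim that every $D_y$ is invertible. Invertibility of a matrix can be checked modulo the maximal ideals of $k$, and all our constructions commute with reduction. So we may assume that $k$ is a field.

Choose $y$ with $\operatorname{rank}D_y$ minimal, and put $z=\tau_{Uy}y$. Lemma 1(ii) gives $\tau_zy=z$. Equation (4), with $U^{-1}y,\ y,\ Uy$ in place of $x,\ w,\ z$, gives $Uy^*=z$. Thus $P=R_{y^*,z}$ satisfies $D(P)=D_z$, and (9) becomes
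$$R_{y,z}\,(D_y\otimes1)\,\bar P=D_z\otimes1.\tag{10}$$
Hence $\operatorname{rank}D_z\le\operatorname{rank}D_y$. By minimality, $K=\ker D_y$ and $K'=\ker D_z$ have the same dimension.

By (10), the preimage of $K\otimes W$ under $\bar P$ is contained in $K'\otimes W$. Under an endomorphism of a finite-dimensional space, the preimage of a subspace has dimension at least that of the subspace. So this preimage equals $K'\otimes W$, and
$$\bar P(K'\otimes W)\subseteq K\otimes W.$$

An element of $E\otimes E$ maps $K'\otimes W$ into $K\otimes W$ exactly when it lies in $\{\alpha\in E:\alpha K'\subseteq K\}\otimes E$. This condition is invariant under partial transposition. So the invertible operator $\bar P^{\,t}$ maps $K'\otimes W$ into $K\otimes W$, and hence onto it. Its inverse $P^t$ therefore maps $K\otimes W$ into $K'\otimes W$.

Consequently we can write $P=P_1\otimes P_2$ with $P_1K\subseteq K'$ in every summand. For $\xi\in K$, equation (7) gives
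$$\xi=P_2D_zP_1\xi=0.$$
Thus the minimal rank is $n$, which proves the claim.

Over the original ring $k$, equation (9) now shows that every $R_{y,z}$ is invertible, with
$$R_{y,z}^{-1}=(D_y\otimes1)\,\bar R_{y^*,z}\,(D_{\tau_zy}^{-1}\otimes1).$$
The partial transpose of the right side is a product of three invertible matrices. Finally, $c$ is invertible because its blocks are invertible and $r$ is bijective. ∎

*Proof of the Corollary.* The first assertion is the case $|X|=1$. If $R^t$ is unitary, then $\bar R$ is the Hermitian adjoint of $R$. Taking determinants in (9) gives $|\det R|=1$.

The matrices $R$ and $R^t$ have the same entries up to position. So the $n^2$ squared singular values of $R$ have sum $n^2$ and product $1$. By the equality case of the arithmetic–geometric mean inequality, they all equal $1$. ∎

## 4. Proof of Theorem C

Let $Q$ be a quiver with vertex set $\Lambda$ and source and target maps $\mathsf s,\mathsf t$. A *quiver-theoretic solution* is an endpoint-preserving map $r$ on paths of length two that satisfies the braid relation on paths of length three. This is Andruskiewitsch's notion [1], without the requirement that $r$ be bijective. The formula $r(x,y)=(\sigma_xy,\tau_yx)$ defines maps between sets of outgoing arrows and between sets of incoming arrows:
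$$\sigma_x\colon\operatorname{Out}(\mathsf tx)\to\operatorname{Out}(\mathsf sx),\qquad\tau_y\colon\operatorname{In}(\mathsf sy)\to\operatorname{In}(\mathsf ty).$$
Profiles are defined as before. Set-theoretic solutions are the case of one vertex.

Weak Cartesian powers are a known way of making a graph vertex-transitive (see [5]). We need a *simply* transitive action, so that we can pass to a one-vertex quotient.

A group $G$ acts on functions $f\colon G\to\Lambda$ by $(\gamma f)(g)=f(g\gamma)$. For $o\colon G\to\Lambda$, let $\mathcal F(o)$ be the set of functions that differ from $o$ at finitely many points.

**Lemma 4.** For every non-empty set $\Lambda$ there are a free group $G$ and a function $o\colon G\to\Lambda$ such that $G$ preserves $\mathcal F(o)$ and acts simply transitively on it. If $\Lambda$ is countable, so is $G$.

*Proof.* Call $(G,o)$ *good* if $G$ is a free group that preserves $\mathcal F(o)$ and acts freely on it. The trivial group with any $o$ is good. We show how to enlarge a good pair.

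Choose representatives $m_s$, $s\in S$, of the $G$-orbits in $\mathcal F(o)$ other than the orbit of $o$. Put $m_{s^{-1}}=o$. Let $G'$ be the free group obtained by adjoining $S$ to a basis of $G$. Each element of $G'\setminus G$ has a reduced word $htw$ with $h\in G$ and $t\in S^{\pm1}$. Define $o'\colon G'\to\Lambda$ by
$$o'|_G=o,\qquad o'(htw)=m_t(h).$$

*Invariance.* We claim that for $\gamma\in G\cup S$, the functions $\gamma o'$ and $o'$ agree outside $G$. Right multiplication by $\gamma$ preserves the prefix $ht$, except when $\gamma=s$ and the element is $hs^{-1}$. In that case both values are $o(h)$.

On $G$, the function $\gamma o'$ restricts to $\gamma o$ if $\gamma\in G$, and to $m_s$ if $\gamma=s$. Hence $G'$ preserves $\mathcal F(o')$. Moreover, extending functions by $o'$ outside $G$ embeds $\mathcal F(o)$ in $\mathcal F(o')$. This embedding is $G$-equivariant, and its image lies in the single orbit $G'o'$.

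*Freeness.* Suppose that $\gamma\ne1$ fixes $f\in\mathcal F(o')$. If $\gamma$ is conjugate into $G$, we may assume $\gamma\in G$. Then $\gamma$ fixes $f|_G\in\mathcal F(o)$, a contradiction.

Otherwise, after conjugating and possibly inverting, we may assume that $\gamma$ is cyclically reduced and begins with some $s\in S$. Write $\gamma^{-1}=htw$ as above. For $g\in G$ and $j\ge1$,
$$o'(g\gamma^j)=m_s(g),\qquad o'(g\gamma^{-j})=m_t(gh).$$
The function $f$ is constant on the infinite set $\{g\gamma^j:j\in\mathbb Z\}$, and agrees with $o'$ at all but finitely many points. Hence $m_s=hm_t$. The choice of representatives forces $t=s$, and freeness of the $G$-action forces $h=1$. So $\gamma$ begins with $s$ and ends with $s^{-1}$, a contradiction.

Thus $(G',o')$ is good. Starting from the trivial group, iterate to obtain pairs $(G_i,o_i)$, and let $(G,o)$ be their union. Then $\mathcal F(o)$ is the equivariant union of the sets $\mathcal F(o_i)$. The action is free because it is free at each stage. It is transitive because $\mathcal F(o_i)$ lies in one $G_{i+1}$-orbit. Each step preserves countability. ∎

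*Proof of Theorem C.* Take $(G,o)$ from Lemma 4 for the vertex set of $Q$. Define a quiver $\widetilde Q$ with vertex set $\mathcal F(o)$. The arrows leaving $f$ are labelled by pairs $(g,x)$ with $g\in G$ and $x\in\operatorname{Out}(f(g))$. The target of such an arrow is $f$ with its value at $g$ replaced by $\mathsf tx$. On paths of length two put
$$\tilde r\big((g,x),(h,y)\big)=\begin{cases}\big((g,\sigma_xy),(g,\tau_yx)\big)&\text{if }g=h,\\ \big((h,y),(g,x)\big)&\text{if }g\ne h.\end{cases}$$

This map preserves endpoints. To check the braid relation, consider the three $G$-coordinates of a path of length three.

- If they are all equal, the relation is the one in $Q$.
- If they are distinct, both sides reverse the order of the labels.
- If exactly two are equal, both sides reverse the order of the coordinates and apply $r$ once to the two arrows that share a coordinate.

The translation $\tilde\sigma_{(g,x)}$ is the disjoint union of $\sigma_x$ and an identity map, and likewise for $\tilde\tau$. The map $\tilde r$ is a disjoint union of copies of $r$ and an involution. Every arrow and every path of $Q$ occurs. So $\widetilde Q$ has the same profile as $Q$.

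An element $\gamma\in G$ sends the arrow $(g,x)$ at $f$ to the arrow $(g\gamma^{-1},x)$ at $\gamma f$. This action commutes with $\tilde r$. Let $X$ be the set of orbits of arrows.

Since $G$ is simply transitive on vertices, every set $\operatorname{Out}(f)$ and every set $\operatorname{In}(f)$ maps bijectively onto $X$. The paths of length $j$ starting at $f$ therefore map bijectively onto $X^j$. Hence $\tilde r$ descends to a solution on $X$. These bijections identify its translations with those of $\widetilde Q$. They identify the map itself with the restriction of $\tilde r$ to the paths starting at any one vertex. So the profile is unchanged. If $Q$ is countable, so is $X$. ∎

## 5. Proof of Theorem D

The *defect* of a solution is the set of those properties among the six that fail. The defect of a direct product of solutions is the union of their defects. The one-point solution has empty defect. We use the following countable examples and their mirrors. The last three are converted to set-theoretic solutions by Theorem C.

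1. **Defect $\{\mathrm{Ri},\mathrm{Bi}\}$.** Take $r(x,y)=(y,g(x))$ on $\mathbb N$, with $g$ surjective but not injective.

2. **Defect $\{\mathrm{Rs},\mathrm{Bs}\}$.** Take the same formula, with $g$ injective but not surjective.

3. **Defect $\{\mathrm{Ls},\mathrm{Ri}\}$.** On $\mathbb N$, put $r(x,y)=(y+1,x)$ if $y\ge x$, and $r(x,y)=(y,x-1)$ if $y<x$. Here $\sigma_x$ is the increasing enumeration of $\mathbb N\setminus\{x\}$. Each $\tau_y$ is surjective but not injective, and $r^2=\mathrm{id}$. The Lehmer-code bijection $(x,y,z)\mapsto(x,\sigma_xy,\sigma_x\sigma_yz)$, onto triples of distinct numbers, turns $r_{12}$ and $r_{23}$ into the adjacent transpositions. This proves the braid relation.

4. **Defect $\{\mathrm{Rs}\}$.** Take the infinite quiver $0\to1\to2\to\cdots$ with $r=\mathrm{id}$. The only non-bijective translation is $\tau_{0\to1}$, whose domain is empty.

5. **Defect $\{\mathrm{Rs},\mathrm{Ri}\}$.** Add a vertex $0'$ and an arrow $0'\to1$ to example 4, keeping $r=\mathrm{id}$. Now $\tau_{1\to2}$ is two-to-one.

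6. **Defect $\{\mathrm{Ls},\mathrm{Rs},\mathrm{Bi}\}$.** Take vertices $0,1,2$. Index both the arrows $0\to1$ and the arrows $1\to2$ by $\mathbb Q/\mathbb Z$, and put $r(a,b)=(a+b,a-b)$. There are no paths of length three, so this is a solution. It is surjective, and $r(\frac12,\frac12)=r(0,0)$. Each translation is bijective or maps the empty set to a non-empty set. The second case occurs for both $\sigma$ and $\tau$.

Now let $\Phi$ be a candidate defect.

*Both Ls and Rs lie in $\Phi$.* Each element of $\Phi$ lies in a listed or mirrored defect that is contained in $\Phi$. So all 16 candidates occur.

*Rs lies in $\Phi$ and Ls does not.* By Theorem A(a), if $\mathrm{Bi}\in\Phi$ then $\Phi$ contains Li or Ri. This excludes 2 candidates. The other 14 are unions of the available defects
$$\{\mathrm{Rs}\},\quad\{\mathrm{Rs},\mathrm{Ri}\},\quad\{\mathrm{Rs},\mathrm{Li}\},\quad\{\mathrm{Rs},\mathrm{Bs}\},\quad\{\mathrm{Ri},\mathrm{Bi}\},\quad\{\mathrm{Li},\mathrm{Bi}\}.$$
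The mirror case likewise excludes 2 candidates and realizes 14.

*Neither Ls nor Rs lies in $\Phi$.* If $\mathrm{Bi}\notin\Phi$, then $\Phi$ is empty by A(c). If $\mathrm{Bi}\in\Phi$, then $\Phi$ contains Li or Ri by A(a). If $\mathrm{Bs}\in\Phi$, then $\Phi$ contains both Li and Ri, by A(b) and its mirror. This excludes 11 candidates and leaves
$$\emptyset,\quad\{\mathrm{Li},\mathrm{Bi}\},\quad\{\mathrm{Ri},\mathrm{Bi}\},\quad\{\mathrm{Li},\mathrm{Ri},\mathrm{Bi}\},\quad\{\mathrm{Li},\mathrm{Ri},\mathrm{Bi},\mathrm{Bs}\}.$$
The first four occur, by the one-point solution, example 1, its mirror and their product. The last is the undecided case.

In total, $2+2+11=15$ profiles are excluded and $16+14+14+4=48$ occur. Example 6 gives the last assertion of Theorem D. ∎
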